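# Singular Solutions of the Critical Yamabe System with Ends of Mixed Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical two-component Yamabe system in dimension four has, for weak coupling, four known kinds of radial singular solutions: synchronized periodic, nonsynchronized periodic, quasiperiodic and semi-Delaunay. Chen, Wei and Yang asked whether these can occur together as the ends of a single solution with three or four singular points, and whether there are nonsynchronized solutions singular along an arbitrary closed curve. We answer their four questions affirmatively. The singular points may be placed arbitrarily, any number of further synchronized ends may be added, and the coupling constant may be anywhere in the weak range. The main step is to attach thin Delaunay ends to a nearly cylindrical solution, and to use the impulse they exert to carry a periodic orbit onto an invariant torus.

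## I. Introduction

Isolated singularities of the equation $-\Delta W=W^3$ in $\mathbb R^4$ are well understood. Caffarelli, Gidas and Spruck [CGS] proved that each is asymptotic to a member of the periodic Delaunay family. Schoen [S] and Mazzeo and Pacard [MP2] constructed solutions with prescribed finite singular set, and Pacard [P] and Mazzeo and Pacard [MP1] treated singularities along submanifolds. In this paper we study the corresponding existence problems for the system
$$
-\Delta U=\mu_1U^3+\beta UV^2,\qquad -\Delta V=\mu_2V^3+\beta U^2V,\qquad U,V>0, \tag{1.1}
$$
in $\mathbb R^4$. Throughout we assume that
$$0<\beta<\min\{\mu_1,\mu_2\}.$$
With $W=(U,V)$ and $F(W)=\frac14(\mu_1U^4+2\beta U^2V^2+\mu_2V^4)$, the system reads $-\Delta W=\nabla F(W)$. It is conformally invariant. If $r=|x|$ and $t=\pm\log r$, then $w=rW$ satisfies
$$
-\partial_t^2w-\Delta_\theta w+w=\nabla F(w) \tag{1.2}
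$$
on the cylinder $\mathbb R\times\mathbb S^3$. Radial solutions obey the Hamiltonian system
$$
-w''+w=\nabla F(w),\qquad H=\tfrac12|w'|^2-\tfrac12|w|^2+F(w). \tag{1.3}
$$
A solution of (1.3) with both components positive on $\mathbb R$ is called a *profile*.

Chen and Lin [CL] proved that singular solutions on $\mathbb R^4\setminus\{0\}$ are radial, and asked whether $U/V$ must be constant; see [CYY] for the local theory. Chen, Wei and Yang [CWY] recently showed that it need not be. They distinguish four kinds of profile:

- *synchronized periodic*: $w$ is nonconstant and periodic, and $w_1/w_2$ is constant;
- *nonsynchronized periodic*: $w$ is periodic and $w_1/w_2$ is not constant;
- *quasiperiodic*: $w$ is quasiperiodic and not periodic;
- *semi-Delaunay*: as $t\to\pm\infty$, one component tends to zero and the other approaches translates of a nonconstant positive periodic solution of its scalar equation.

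They construct the second kind under a nonresonance condition, the third under Diophantine and twist conditions, and the fourth for small $\beta$. As in [CWY], a solution has an *end* of one of these kinds at $p$ if there is a profile $w$ of that kind with
$$
\frac{r\,W_i(p+r\theta)}{w_i(\log r)}\longrightarrow1\quad\text{uniformly in }\theta\text{ as }r\to0,\qquad i=1,2. \tag{1.4}
$$
For a semi-Delaunay end this prescribes the leading term of the decaying component as well. We say that $W$ is *regular at infinity* if its Kelvin transform extends smoothly.

Open Problems 1.1–1.3 of [CWY] ask for solutions, regular at infinity, with the following ends, on the assumption that the relevant profiles exist:

1. one synchronized periodic, one nonsynchronized periodic and one quasiperiodic end;
2. one nonsynchronized periodic, one quasiperiodic and one semi-Delaunay end;
3. one end of each of the four kinds, at four prescribed points.

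Our main result solves all three, and the assumption is not needed.

**Theorem 1.5.** *Let $p_1,\dots,p_k$, $k\ge3$, be any distinct points of $\mathbb R^4$. Then (1.1) has a solution on $\mathbb R^4\setminus\{p_1,\dots,p_k\}$, regular at infinity, with a nonsynchronized periodic end at $p_1$, a quasiperiodic end at $p_2$, a semi-Delaunay end at $p_3$, and synchronized periodic ends at $p_4,\dots,p_k$. The component which decays in the profile at $p_3$ may be prescribed. There is also a solution with the same description, except that its end at $p_3$ is synchronized periodic.*

In particular, all four kinds of profile exist for every weak coupling. The remaining question, Open Problem 1.4 of [CWY], is easier.

**Theorem 1.6.** *Let $\Sigma\subset\mathbb R^4$ be a smooth closed embedded curve, and let $r=\operatorname{dist}(\cdot,\Sigma)$. Then (1.1) has a solution on $\mathbb R^4\setminus\Sigma$, regular at infinity, such that $U/V$ is not constant and*
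$$U\asymp V\asymp r^{-1}(\log 1/r)^{-1/2}\qquad\text{as }r\to0 .$$
*Thus every point of $\Sigma$ is a nonremovable singularity, and both $U^2|dx|^2$ and $V^2|dx|^2$ are complete on $\mathbb S^4\setminus\Sigma$.*

We describe the proof of Theorem 1.5. Start from a periodic profile close to the constant one, regarded as a solution singular at $p_1$ and $p_2$, and attach thin Delaunay ends at the other points. A thin end acts on the spherical average of the solution as an impulse in (1.3), so the orbit seen at $p_2$ differs from the orbit seen at $p_1$. We find a hypersurface in phase space which is filled by invariant tori and approached by periodic orbits, and we choose the impulse so as to land on it. A semi-Delaunay end imposes one more condition, which is met by adjusting the phase of the initial profile.

Several of the tools come from the scalar theory. Supplementing a space of decaying functions by a finite dimensional deficiency space, whose elements change the asymptotic model, is due to Mazzeo, Pollack and Uhlenbeck [MPU]. The treatment of a thin end, with low spherical harmonics integrated from infinity and high ones determined by Dirichlet data, follows [MP2]. Byde [B] attached such ends to a given scalar solution. Caju, do Ó and Silva Santos [CdS] carried out a related gluing, with one singular point, for a different class of Yamabe-type systems. The invariant tori are obtained from a theorem of Moser [Mo].

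The paper is organized as follows. In §II we prove uniform estimates for the linearization about a thin Delaunay solution, and in §III we use them to construct thin ends. §IV concerns the dynamics of (1.3) near its positive equilibrium. Theorem 1.5 is proved in §V and Theorem 1.6 in §VI. §VII contains some remarks on what is left open.

## II. Delaunay Solutions

### Three scalar reductions

The equation $\nabla F(a)=a$ has three nonzero solutions in the closed quadrant:
$$
a_0=\frac{(\sqrt{\mu_2-\beta},\sqrt{\mu_1-\beta})}{\sqrt{\mu_1\mu_2-\beta^2}},\qquad a_1=(\mu_1^{-1/2},0),\qquad a_2=(0,\mu_2^{-1/2}).
$$
Let $a$ be one of them, and fix $b\perp a$ with $|b|=|a|$. When $a=a_0$ we also write $b_0$ for $b$. In the coordinates $w=ua+yb$ we have $\nabla F=G_u\,a+G_y\,b$, where
$$
G(u,y)=\tfrac14u^4+\tfrac\kappa2u^2y^2+c_3uy^3+c_4y^4 . \tag{2.1}
$$
Here $\kappa=\beta/\mu_i\in(0,1)$ for $a=a_1,a_2$, while for $a=a_0$
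$$
\kappa=1+2\sigma\in(1,3),\qquad \sigma=\frac{(\mu_1-\beta)(\mu_2-\beta)}{\mu_1\mu_2-\beta^2}.
$$
If the two components of a positive solution have constant ratio, then (1.1) forces $(\mu_1-\beta)U^2=(\mu_2-\beta)V^2$. The solution is then a scalar function times $a_0$.

Every profile is bounded, by conservation of $H$. The functions $w\pm w'$ are therefore exponentially weighted integrals of $\nabla F(w)$, and so $|w_i'|\le w_i$. Since a Möbius map is a similarity up to relative error $O(r)$ near any point, it follows that the kind of an end is Möbius invariant. It is also unaffected by reversing $t$.

If $v''-v+v^3=0$, then $va$ solves (1.3). For large $T$ let $v_T$ be the positive solution of least period $T$ with a maximum at $0$. It is a rescaled Jacobi $\operatorname{dn}$ function, and we use the following standard facts. It is even and depends continuously on $T$, it converges locally smoothly to $\sqrt2\operatorname{sech}t$ as $T\to\infty$, and
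$$
|v_T'|\le v_T,\qquad C^{-1}e^{-\operatorname{dist}(t,T\mathbb Z)}\le v_T(t)\le Ce^{-\operatorname{dist}(t,T\mathbb Z)} . \tag{2.2}
$$
We also use the Pöschl–Teller spectrum. For an integer $j\ge0$ and $\kappa>0$, the equation
$$
-\phi''+(j+1)^2\phi=2\kappa\operatorname{sech}^2(t)\,\phi \tag{2.3}
$$
has a nonzero $L^2$ solution only if $2\kappa=N(N+1)$ for an integer $N\ge j+1$.

### Uniform linear estimates

On the half-cylinder $[0,\infty)\times\mathbb S^3$ put
$$
v(t)=v_T(t+L),\qquad \mathcal L_\kappa=-\partial_t^2-\Delta_\theta+1-\kappa v^2,\qquad \|\phi\|_\delta=\sup e^{\delta t}|\phi| .
$$
On spherical harmonics of degree $\ell$, the operator $-\Delta_\theta+1$ acts by $(\ell+1)^2$. All functions below are continuous, and equations hold in the sense of distributions.

**Lemma 2.4.** *Fix $0<\kappa\le3$, $\ell\ge0$ and $\delta\ge0$. The following hold for all sufficiently large $L$ and all $T\ge4L$, with $C$ independent of $L$ and $T$.*

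*(a) Let $\delta>\ell+1$, and let $f$ have pure degree $\ell$. Then $\mathcal L_\kappa\phi=f$ has a unique solution of degree $\ell$ with $\|\phi\|_\delta<\infty$, and $\|\phi\|_\delta\le C\|f\|_\delta$.*

*(b) Let $\delta<\ell+1$, and suppose that $2\kappa\ne N(N+1)$ for all integers $N\ge\ell+1$. Let $f$ and $h$ contain only degrees $\ge\ell$. Then the problem $\mathcal L_\kappa\phi=f$, $\phi(0,\cdot)=h$ has a unique solution containing only such degrees with $\|\phi\|_\delta<\infty$, and $\|\phi\|_\delta\le C(\|f\|_\delta+\sup|h|)$.*

*Proof.* By (2.2), $\int_I v^2\le C(1+|I|/T)$ for every interval $I$. By Gronwall's inequality, the fundamental matrix of the degree $\ell$ equation across $I$ has norm at most $Ce^{(\ell+1+C/T)|I|}$. Integrating from $t=\infty$ gives (a).

For (b), subtract the decaying solution of $(-\partial_t^2-\Delta_\theta+1)\phi=0$ with data $h$. This reduces us to $h=0$. We prove the estimate on $[0,S]\times\mathbb S^3$, where either $S=\infty$, or $S$ is a minimum point of $v$ and $\phi(S,\cdot)=0$.

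Suppose it fails along a sequence with $L\to\infty$. Translate to points where at least half of the weighted supremum is attained, and normalize. Elliptic estimates give a nonzero limit with $|\phi|\le Ce^{-\delta t}$ and only degrees $\ge\ell$. It solves the homogeneous equation in one of two situations: $v$ is a translate of $\sqrt2\operatorname{sech}t$ and the domain is the whole cylinder; or $v=0$ and the domain is the whole cylinder or a half-cylinder with zero boundary data.

Since $\delta<\ell+1$, the component of degree $j\ge\ell$ must decay like $e^{-(j+1)|t|}$ at each infinite end. It then vanishes, by (2.3) in the first situation and by inspection in the second. This contradiction proves the estimate, and hence uniqueness. For existence, use the Fredholm alternative with $S$ finite and let $S\to\infty$. ∎

The excluded case $\kappa=3$, $\ell=1$ involves the familiar Jacobi field
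$$
J=\frac{e^{-t}(v-v')}{(v-v')(0)},\qquad -J''+4J-3v^2J=0,\qquad \|J\|_1\le Ce^{L}. \tag{2.5}
$$
The other solution of this equation, $e^t(v+v')$, is unbounded.

## III. Thin Ends

Fix $a\in\{a_0,a_1,a_2\}$, a compact subset $\mathcal A$ of the open quadrant, and a constant $M$. There are two small parameters. First $\eta$ is chosen small, and then $\lambda$ is taken small depending on $\eta$. The constants $C$ in this section depend on neither.

We work in the unit ball $B$, with $r=e^{-t}$. Given $A\in\eta\mathcal A$, define $L$ and $T$ by
$$
2\sqrt2\,e^{-L}=\frac{A\cdot a}{|a|^2},\qquad T=L+\log(1/\lambda), \tag{3.1}
$$
and let $v(t)=v_T(t+L)$. Then $e^{-L}\asymp\eta$ and $v(0)=A\cdot a/|a|^2+O(\eta^2)$. The first maximum of $v$ on $t\ge0$ is at $r=\lambda$.

### Radial models

**Lemma 3.2.** *Suppose that $w$ solves (1.2) on $t\ge0$, that $|w-va|\le C\eta$, and that both components are positive at $t=0$. If $\eta$ is small, then both are positive everywhere.*

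*Proof.* Write the equation for $w_i$ as $\mathcal Pw_i=0$, where $\mathcal P=-\partial_t^2-\Delta_\theta+1-q_i$ and $q_i=\mu_iw_i^2+\beta w_{3-i}^2$. We find a periodic function $\omega(t)>0$ with $|\omega'|\le\omega$ and $\mathcal P\omega\ge c\,\omega$ on $\{w_i<0\}$, where $c>0$.

If the $i$th entry of $a$ is positive, then $|w|\le C\eta$ on that set, and $\omega=1$ will do. Otherwise $q_i=\kappa v^2+O(\eta)$ with $\kappa<1$, and we take $\omega=v^\kappa$, for which
$$-\omega''+\omega\ge(1-\kappa+\kappa v^2)\,\omega .$$
For small $\gamma>0$, $e^{\gamma t}\omega$ is still a strict supersolution on $\{w_i<0\}$. So $w_ie^{-\gamma t}/\omega$, which tends to zero at infinity, has no negative minimum. Thus $w_i\ge0$, and the strong maximum principle finishes the proof. ∎

**Lemma 3.3.** *There is a positive solution $w_{A,\lambda}=(v+\rho)a+yb$ of (1.3) on $t\ge0$ with*
$$
w_{A,\lambda}(0)=A+O(\eta^2),\qquad \|y\|_{3/4}\le C\eta,\qquad \|\rho\|_{3/2}\le C\eta^2 .
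$$
*It depends continuously on $(A,\lambda)$, locally uniformly in $t$.*

*Proof.* By (2.1) the equations have the form
$$
\mathcal L_3\rho=O(\rho^2+y^2),\qquad \mathcal L_\kappa y=O(|\rho y|+y^2),
$$
with right sides polynomial in $v,\rho,y$. Invert the first by Lemma 2.4(a) with $\ell=0$ and $\delta=3/2$. Invert the second by Lemma 2.4(b) with $\ell=0$, $\delta=3/4$ and $y(0)=A\cdot b/|b|^2$.

For suitable constants $K_1\ll K_2$, the resulting map preserves the set $\|y\|_{3/4}\le K_1\eta$, $\|\rho\|_{3/2}\le K_2\eta^2$, and has Lipschitz constant $O(\eta)$ there. Continuity follows from uniqueness of the fixed point and local compactness. Positivity follows from Lemma 3.2. ∎

### Nonradial boundary values

**Proposition 3.4.** *Let $h\in C^0(\mathbb S^3;\mathbb R^2)$ have mean zero, with $|h|\le M\eta^2$. There is a positive solution $I=I(A,h,\lambda)$ of (1.1) on $B\setminus\{0\}$, continuous up to $\partial B$, such that*
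$$
I|_{\partial B}=A+e+h,\qquad |rI-w_{A,\lambda}|\le C\eta\,e^{-t}.
$$
*Here $e=e(A,h,\lambda)$ is a constant vector with $|e|\le C\eta^2$. Both $e$ and $I$ depend continuously on $(A,h,\lambda)$, the latter locally uniformly on $\overline B\setminus\{0\}$.*

*Proof.* Write $w=w_{A,\lambda}$ and $rI=w+\psi$. Decompose $\psi=Xa+Y$, where $X$ has pure degree one and the $a$-component of $Y$ has no part of degree one. The equation is
$$
(\mathcal L_3\psi_a)\,a+(\mathcal L_\kappa\psi_b)\,b=\mathcal N:=\nabla F(w+\psi)-\nabla F(w)-D^2F(va)\psi ,
$$
where subscripts denote components along $a$ and $b$. We work in the set
$$
\|X\|_1\le K_1\eta,\qquad \|Y\|_{3/2}\le K_2\eta^2 .
$$
Since $|\mathcal N|\le C(|w-va|+|\psi|)|\psi|$, we have $\|\mathcal N\|_{3/2}\le C(K_1)\eta^2$ once $\eta$ is small depending on $K_2$.

The degree one part of $\mathcal N_a$ is smaller. By (2.1),
$$
\mathcal N_a=3vX^2+O\Big(|\rho||\psi|+|Y|(|X|+|Y|+|y|)+(|w-va|+|\psi|)^2|\psi|\Big).
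$$
The function $X^2$ is even on $\mathbb S^3$. So, with $\Pi_1$ the projection onto degree one,
$$
\|\Pi_1\mathcal N_a\|_{9/4}\le C(K_1,K_2)\,\eta^3 . \tag{3.5}
$$

Define a new pair $(X,Y)$ as follows.

- The radial part of $Y$ is given by Lemma 2.4(a) with $\delta=3/2$.
- The degrees $\ge2$ of $Y_a$ and the degrees $\ge1$ of $Y_b$ are given by Lemma 2.4(b) with $\delta=3/2$ and the corresponding parts of $h$.
- $X=X_0+J\,(\Pi_1h_a-X_0(0,\cdot))$, where $X_0$ solves $\mathcal L_3X_0=\Pi_1\mathcal N_a$ by Lemma 2.4(a) with $\delta=9/4$.

By (2.5) and (3.5), the new pair satisfies
$$
\|X\|_1\le CM\eta+C(K_1,K_2)\eta^2,\qquad \|Y\|_{3/2}\le (CM+C(K_1))\eta^2 .
$$
Choosing $K_1$, then $K_2$, then $\eta$, we see that the set is preserved.

The same expansions apply to differences. If the inputs differ by $(\dot X,\dot Y)$, then the outputs differ by at most $C(\eta\|\dot X\|_1+\|\dot Y\|_{3/2})$ in $X$ and $C\eta(\|\dot X\|_1+\|\dot Y\|_{3/2})$ in $Y$. Hence the map is a contraction for the norm $\|X\|_1+\eta^{-1/2}\|Y\|_{3/2}$.

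The vector $e$ is $w(0)-A$ plus the radial part of $Y$ at $t=0$. Continuity and positivity follow as in Lemma 3.3. ∎

When $a=a_0$, we have $rI=va_0+O(e^{-3t/4})$, and $v$ is bounded away from zero. So $I$ has a synchronized periodic end.

When $a=a_1$ or $a_2$, the difference between $I$ and the radial solution $\widehat W=w_{A,\lambda}/r$ is bounded. One component of $\widehat W$ is at least $c/r$ near $0$. The other is positive and superharmonic, hence bounded below, so its Laplacian is at most $-c/r^2$ near $0$. It is therefore at least $c\log(1/r)$. Thus both components of $\widehat W$ tend to infinity, and
$$
I_i/\widehat W_i\to1\quad\text{as }r\to0,\qquad i=1,2. \tag{3.6}
$$

### The mass of an end

Let $I^0$ be the solution of $-\Delta I^0=\nabla F(I^0)$ in the whole ball with the same boundary values as $I$ and with $|I^0|\le C\eta$. By the contraction principle it exists, depends continuously on its boundary values, and is the only solution with these values and small supremum. Put $P=I-I^0$.

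**Lemma 3.7.** *In the sense of distributions on $B$,*
$$-\Delta P=\nabla F(I)-\nabla F(I^0)=\mathcal VP+f,$$
*where $\mathcal V=\mathbf 1_{\{r\ge\sqrt\lambda\}}\int_0^1D^2F(I^0+sP)\,ds$ satisfies $|\mathcal V|\le C\eta^2r^{-1/2}$. As $\lambda\to0$, the measures $f/\lambda$ have bounded total variation and converge to $4\sqrt2\,|\mathbb S^3|\,a\,\delta_0$, uniformly in $A$ and $h$. Moreover,*
$$
\|P\|_{L^{3/2}(B)}+\sup_{\partial B}|\partial_rP|\le C\lambda ,
$$
*and $\partial_rP\in C^0(\partial B)$ depends continuously on $(A,h,\lambda)$.*

*Proof.* Since $|I|\le C/r$, the equation for $I$ holds across the origin. For $r\ge\lambda$, (2.2) gives $v/r\le C(\eta+\lambda/r^2)$. If $\lambda\le\eta^8$, it follows that $|I|\le C\eta r^{-1/4}$ for $r\ge\sqrt\lambda$. This bounds $\mathcal V$.

The function $f$ is the restriction of $\nabla F(I)-\nabla F(I^0)$ to $r<\sqrt\lambda$. With $t_1=\log(1/\lambda)$,
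$$
\int_{r<\sqrt\lambda}\big|f-(v/r)^3a\big|\,dx\le C\int_{t_1/2}^\infty\big(v^2e^{-3t/4}+e^{-9t/4}\big)e^{-t}\,dt+C\lambda^2\le C\lambda^{3/2}.
$$
By (2.2) and dominated convergence,
$$
\frac1\lambda\int_{t_1/2}^\infty v^3e^{-t}\,dt\longrightarrow\int_{\mathbb R}(\sqrt2\operatorname{sech}s)^3e^{-s}\,ds=4\sqrt2 .
$$
This proves the assertions about $f$.

The Green operator of $B$ maps $L^1$ to $L^{3/2}$, and $\|\mathcal V\|_{L^3}\le C\eta^2$. Hence $\|P\|_{L^{3/2}}\le C\lambda$. Near $\partial B$ the function $P$ solves a linear equation with bounded coefficients and has zero boundary values. Boundary $W^{2,p}$ estimates then bound its $C^{1,1/2}$ norm there by $C\lambda$, which gives the remaining assertions. ∎

### Completing the model to a profile

Let $a=a_1$ or $a_2$. To obtain a semi-Delaunay end from (3.6), we need the continuation of $w_{A,\lambda}$ to $t<0$ to be a semi-Delaunay profile. This is a single condition on $A$.

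**Lemma 3.8.** *There is a closed disc $\mathcal A_0$ in the open quadrant, centred at $a_0$, with the following property. Given $y_1>0$, let $\eta$ be sufficiently small. Then there is a continuous function $\Theta(A,\lambda)$, defined for $A\in\eta\mathcal A_0$ and small $\lambda>0$, such that:*

*(i) if $\Theta(A,\lambda)=0$, then $w_{A,\lambda}$ extends to a semi-Delaunay profile;*

*(ii) if $A/\eta=ua_0+yb_0$ with $|y|\ge y_1$, then $\Theta(A,\lambda)$ has the sign of $y$.*

*Proof.* In this proof $(u,y)$ always denote coordinates with respect to $a_0,b_0$.

For $A'\in\mathbb R^2$, let $w^{A'}$ be the cylindrical form of the regular radial solution with value $A'$ at the origin. Then $w^{a_0}=\sqrt2\operatorname{sech}(t-t_*)\,a_0$, where $t_*=-\log\sqrt8$.

Suppose a solution $w$ of (1.3) is $C^2$ close to $w^{a_0}$ on $[t_*-1,t_*+1]$. Then $u'$ has a unique zero $t_w$ in this interval, and we set $\Theta(w)=y'(t_w)$.

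The function $A'\mapsto\Theta(w^{A'})$ is smooth near $a_0$ and vanishes when $A'$ is parallel to $a_0$. Its derivative at $a_0$ in the direction $b_0$ is $\phi'(t_*)$, where $\phi(t_*+\cdot)$ is a nonzero solution of (2.3), with $j=0$ and $\kappa=1+2\sigma$, which decays at $+\infty$. If $\phi'(t_*)$ were zero, even reflection would give an $L^2$ solution, and this is impossible since $1<\kappa<3$.

So, after changing the sign of $\Theta$ if necessary, $\Theta(w^{A'})$ has the sign of the $b_0$-component of $A'$ on a small disc about $a_0$. We may also assume that $w^{A'}$ is positive on $[t_*-1,\infty)$ for $A'$ in this disc. Let $\mathcal A_0$ be the concentric disc of half the radius.

Now fix $\eta$ and let $\lambda\to0$. By Lemma 3.3, any limit of the radial solutions $w_{A,\lambda}/r$ is bounded by $C\eta r^{-1/4}$ in $B$. It is therefore regular, and its value at the origin is $A+O(\eta^2)$. By scaling and continuous dependence for (1.3), when $\lambda$ is small the function $w_{A,\lambda}(\cdot+\log\eta)$ is as close as we please, on $[t_*-1,-\log\eta]$, to some $w^{A'}$ with $A'=A/\eta+O(\eta)$.

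Define $\Theta(A,\lambda)=\Theta(w_{A,\lambda}(\cdot+\log\eta))$. Then (ii) holds. If $\Theta(A,\lambda)=0$, the velocity of $w_{A,\lambda}$ vanishes at some time, after which both components are positive. The solution is even about that time, so it is a profile. Since $w_{A,\lambda}-va\to0$ as $t\to\infty$, it is semi-Delaunay. ∎

## IV. Profiles Near the Cylinder

Write $z=(w,w')$ for a point of phase space, and $w_z$ for the solution of (1.3) with data $z$ at $t=0$. In this section $(u,y)$ are again the coordinates with respect to $a_0,b_0$.

The equilibrium $z_*=(a_0,0)$ is a nondegenerate local minimum of $H$, with frequencies $\sqrt2$ and $\sqrt{2\sigma}$. It therefore has arbitrarily small invariant open neighborhoods, all of whose orbits are profiles. Our goal is the following.

**Proposition 4.1.** *Let $\mathcal U$ be such a neighborhood, and let $a\in\{a_0,a_1,a_2\}$. There are a point $z_0\in\mathcal U$ and a smooth function $\Phi$ near $z_0$, constant along orbits, such that:*

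*(i) $\Phi(z_0)=0$, and $w_z$ is quasiperiodic and not periodic whenever $\Phi(z)=0$;*

*(ii) $d\Phi_{z_0}(0,a)>0$;*

*(iii) $z_0$ is a limit of points $z_n$ with $\Phi(z_n)>0$ for which $w_{z_n}$ is nonsynchronized and periodic;*

*(iv) if $a\ne a_0$, then $y=0$ and $y'\ne0$ at $z_0$.*

### An elliptic family

**Lemma 4.2.** *The neighborhood $\mathcal U$ contains an analytic family of nonconstant periodic orbits $\gamma_E$, parametrized by energy, each passing through $\{w'=0\}$. Their nontrivial Floquet multipliers $e^{\pm2\pi i\vartheta(E)}$ are nonreal and of modulus one, and $\vartheta$ is not constant. Each $\gamma_E$ contains a point $z^\flat$ where $a\cdot w'\ne0$. If $a\neq a_0$, we may take $y=0$ at $z^\flat$, and either $\gamma_E$ is synchronized or $y'\ne0$ at $z^\flat$.*

*Proof.* Suppose first that $\sigma\ne1/4$, and take the synchronized orbits $va_0$. Their nontrivial multipliers are those of
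$$y''-y+(1+2\sigma)v^2y=0 .$$
As $v\to1$ the multipliers tend to $e^{\pm2\pi i\sqrt\sigma}$, which are nonreal. When the period is large, Lemma 2.4(b) gives an exponentially decaying solution, so the multipliers are off the unit circle. The trace of the monodromy is analytic along the whole Delaunay family, so it is nonconstant on every subinterval. For $z^\flat$ take any point with $v'\ne0$.

Now let $\sigma=1/4$. Set $u=1+\epsilon Q_1$ and $y=\epsilon Q_2$, and use the time $s=t\sqrt{(1+\epsilon\nu)/2}$. The equations become
$$
\begin{aligned}
(1+\epsilon\nu)Q_1''+4Q_1&=-\epsilon(6Q_1^2+3Q_2^2)+O(\epsilon^2),\\
(1+\epsilon\nu)Q_2''+Q_2&=-6\epsilon(Q_1Q_2+c_3Q_2^2)+O(\epsilon^2).
\end{aligned}
$$
Write $Q_1=\operatorname{Re}(\xi_1e^{2is})$ and $Q_2=\operatorname{Re}(\xi_2e^{is})$, by variation of constants. The time $2\pi$ map is $\xi\mapsto\xi+2\pi\epsilon\,\mathcal X(\xi)+O(\epsilon^2)$, where
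$$
\mathcal X(\xi)=\Big(-i\big(\nu\xi_1-\tfrac38\xi_2^2\big),\ -\tfrac i2\big(\nu\xi_2-3\xi_1\bar\xi_2\big)\Big).
$$

Take $\xi_2(0)=1$ and $\xi_1(0)$ real, so that $Q'(0)=0$. After division by $\epsilon$, the condition $Q'(\pi)=0$ reduces at $\epsilon=0$ to
$$\nu\xi_1=\tfrac38,\qquad \nu=3\xi_1 .$$
This has the nondegenerate root $\xi_1=1/\sqrt8$, $\nu=3/\sqrt8$. The implicit function theorem gives an analytic family of even periodic orbits. Their energy exceeds $H(z_*)$ by $c\epsilon^2+O(\epsilon^3)$ with $c>0$, so it is a parameter for small $\epsilon>0$.

At the root, in terms of real and imaginary parts,
$$
D\mathcal X=\begin{pmatrix}0&R_1\\ R_2&0\end{pmatrix},\qquad
R_1=\begin{pmatrix}\nu&-3/4\\-3/2&\nu\end{pmatrix},\qquad
R_2=\begin{pmatrix}-\nu&3/4\\3/2&0\end{pmatrix}.
$$
The product $R_1R_2$ has determinant $0$ and trace $-27/8$. The two nontrivial multipliers are therefore $1\pm2\pi i\epsilon\sqrt{27/8}+o(\epsilon)$. They are conjugate and reciprocal, hence of modulus one, and they vary with $\epsilon$.

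Finally, $y$ has a simple zero near $s=\pi/2$, where $|y'|\asymp\epsilon$ and $u'=O(\epsilon^2)$. Neither $a_1$ nor $a_2$ is orthogonal to $b_0$, so this point serves as $z^\flat$ for both. For $a=a_0$, take any point with $u'\ne0$. ∎

### A hypersurface of invariant tori

We use the following case of Moser's theorem on modifying terms [Mo].

*Let $\omega\in\mathbb R^2$ be Diophantine. Let $f$ and $g$ be real analytic functions of $\varphi\in\mathbb T^2$, of $\rho\in\mathbb R$ near $0$, and of parameters in a neighborhood of a compact set. For small $\delta$ there are $n\in\mathbb R^2$ and $m_0,m_1\in\mathbb R$ such that the system*
$$
\dot\varphi=\omega+n+\delta f,\qquad \dot\rho=m_0+m_1\rho+\delta g
$$
*is transformed into $\dot{\tilde\varphi}=\omega+O(\tilde\rho)$, $\dot{\tilde\rho}=O(\tilde\rho^2)$ by an analytic change of variables*
$$\varphi=\tilde\varphi+k_0(\tilde\varphi),\qquad \rho=\tilde\rho+k_1(\tilde\varphi)+k_2(\tilde\varphi)\tilde\rho .$$
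*The quantities $n$, $m_i$, $k_i$ are analytic in $\delta$ and the parameters, and vanish at $\delta=0$.*

No twist condition is involved, and this is what allows us to treat every value of $\beta$.

*Proof of Proposition 4.1.* Choose $E_0$ with $\vartheta'(E_0)\ne0$ and $\alpha=\vartheta(E_0)$ Diophantine. We use $\vartheta$ in place of $E$ to label energy levels.

Near $\gamma_{E_0}$ take analytic coordinates $(s,\xi,\vartheta)\in\mathbb R/2\pi\mathbb Z\times\mathbb C\times\mathbb R$ in which the family is $\{\xi=0\}$, and rescale time so that $\dot s=1$. Floquet reduction makes the linear part of $\dot\xi$ equal to $i\vartheta\xi$. Since $3\alpha\notin\mathbb Z$, a further periodic change of coordinates removes the quadratic terms. Putting $\xi=\epsilon re^{i\varphi}$, with $\frac12<r<2$, we obtain
$$
\dot s=1,\qquad \dot\varphi=\vartheta+\epsilon^2f,\qquad \dot r=\epsilon^2g, \tag{4.3}
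$$
where $f$ and $g$ are analytic in $(s,\varphi,r,\vartheta,\epsilon)$. On each energy level this flow preserves a measure $\varpi\,ds\,d\varphi\,dr$ derived from Liouville measure, and $\partial_r\log\varpi$ is bounded independently of $\epsilon$.

Apply Moser's theorem with $\omega=(1,\alpha)$, $\rho=r-R$, $\delta=\epsilon^2$, and parameters $(R,\vartheta,\epsilon)$, where $R$ ranges over a fixed interval about $1$. The first entry $n_1$ of $n$ vanishes, since $s$ has frequency $1$. The equation $\vartheta=\alpha+n_2$ has an analytic solution
$$\vartheta=\alpha+\epsilon^2k(R,\epsilon).$$
For this value of $\vartheta$, the modified vector field differs from (4.3) by $(m_0+m_1\rho)\partial_r$. It has an invariant torus on which $\rho=O(\epsilon^2)$.

We claim that $m_0=m_1=0$. The torus bounds a solid torus in its energy level, so the original field has zero flux through it. Hence the integral of $(m_0+m_1\rho)\varpi\,ds\,d\varphi$ over the torus vanishes, which gives $|m_0|\le C\epsilon^2|m_1|$. On the torus, the divergence of the modified field with respect to $\varpi$ is
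$$m_1+(m_0+m_1\rho)\,\partial_r\log\varpi=m_1\big(1+O(\epsilon^2)\big).$$
By Moser's normal form its time average is zero. This proves the claim.

We thus have an analytic family of invariant tori, indexed by $R$, all with rotation number $\alpha$. An analytic time change of a Diophantine linear flow is conjugate to a linear flow. So every orbit of (1.3) on these tori is quasiperiodic and not periodic.

On the section $s=0$ the tori give coordinates $(\psi,R)$. These are functions of $(\varphi,r)$ alone, are $O(\epsilon^2)$ close to $(\varphi,r)$ in $C^1$, and turn the return map on each torus into a rigid rotation. Put
$$\Phi=\vartheta-\alpha-\epsilon^2k(R,\epsilon).$$
The tori fill out $\{\Phi=0\}$. Differentiating (4.3) in $\vartheta$, and using that $\vartheta$ is conserved, we find that the return map is
$$
\psi\mapsto\psi+2\pi\alpha+(2\pi+O(\epsilon^2))\Phi,\qquad R\mapsto R+O(\epsilon^2)\Phi,\qquad \Phi\mapsto(1+O(\epsilon^4))\Phi . \tag{4.4}
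$$

Next choose $z_0$ on the torus $R=1$, within $O(\epsilon)$ of the point $z^\flat\in\gamma_{E_0}$. If $a\neq a_0$ we can also arrange (iv). When $y'\ne0$ at $z^\flat$ this is immediate. When $\gamma_E$ is synchronized, the torus meets the transversal $\{u=u(z^\flat)\}$ in a closed curve which encircles the origin of the $(y,y')$ plane, and we take a point of this curve with $y=0$.

Extend $\Phi$ along orbits to a neighborhood of $z_0$. Then (i) holds. In the original coordinates $|dR|=O(1/\epsilon)$, so
$$d\Phi_{z_0}=\vartheta'(E_0)\,dH+O(\epsilon).$$
Since $dH(0,a)=a\cdot w'$, we get $d\Phi_{z_0}(0,a)\ne0$ for small $\epsilon$. Fix such an $\epsilon$, small enough also for the argument below.

It remains to find periodic orbits approaching $z_0$ from either side of $\{\Phi=0\}$. Then (ii) and (iii) hold after changing the sign of $\Phi$ if necessary.

An orbit along which $w'$ vanishes at two different times is periodic, by reflection. Near the point where $\gamma_{E_0}$ meets it, the surface $\{w'=0\}$ is transverse to the flow, and $H$ restricts to a submersion on it. Its projection along the flow to $s=0$ therefore meets each energy level in a regular curve through $\xi=0$. One half of this projected surface is a graph $\psi=\chi(R,\Phi)$, with Lipschitz constant bounded independently of $\epsilon$.

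Given a small $d>0$, choose a large integer $N$ with $N\alpha\in(-d/2,0)$ modulo $1$. Start on the graph at $R_0=1$, $\Phi_0\ge0$. Denote the iterates by $(\psi_j,R_j,\Phi_j)$, and put $S=\sum_{j<N}\Phi_j$.

By (4.4) all the $\Phi_j$ have the same sign. As long as $S\le d$, the iterates stay within $O(d)$ of the points $(\chi(1,0)+2\pi j\alpha,1,0)$, and
$$
\psi_N-\chi(R_N,\Phi_N)=2\pi N\alpha+(2\pi+O(\epsilon^2))\,S .
$$
As $\Phi_0$ increases from $0$, the sum $S\ge\Phi_0$ varies continuously from $0$ until it reaches $d$. So for some $\Phi_0>0$ the left side lies in $2\pi\mathbb Z$, and the orbit is periodic.

Letting $d\to0$ and $N\to\infty$, we obtain periodic points with $\Phi>0$ converging to any given point of the circle $R=1$, $\Phi=0$. The argument for $\Phi<0$ is the same. Flowing back gives periodic points converging to $z_0$. They are eventually nonsynchronized, because $z_0$ does not lie in the closed set $\{y=y'=0\}$, all of whose orbits in $\mathcal U$ are periodic. ∎

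## V. The Gluing Construction

We now prove Theorem 1.5. By a Möbius transformation, move $p_1$ to $0$, $p_2$ to $\infty$, and $p_j$ to $x_j$ for $j\ge3$, with $|x_3|=1$. In this section $t=\log|x|$. A function $Z$ on the cylinder corresponds to $Z^\sharp=Z/|x|$ on $\mathbb R^4\setminus\{0\}$.

Let $a$ be the direction of the thin end at $x_3$. It is $a_0$ for a synchronized end, and $a_1$ or $a_2$ for a semi-Delaunay end. The ends at $x_4,\dots,x_k$ have direction $a_0$. Let $B_j$ be the ball of radius $\eta$ about $x_j$, where $\eta$ is small enough that the closed balls are disjoint and avoid $0$.

### The deficiency space

Let
$$\mathcal L_*=-\partial_t^2-\Delta_\theta+1-D^2F(a_0),\qquad \|\psi\|=\sup e^{|t|/2}|\psi| .$$
Fix a cutoff function $\chi(t)$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. For $\zeta\in\mathbb R^4$, let $q_\zeta$ be the radial solution of $\mathcal L_*q=0$ with Cauchy data $\zeta$ at $t=0$. The following is a constant coefficient version of the linear decomposition lemma of [MPU].

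**Lemma 5.1.** *Let $g$ be a measure carried by the spheres $\partial B_j$, with continuous density, and let $\|f\|<\infty$. There is a unique pair $(\psi,\zeta)$ with $\|\psi\|<\infty$ and $\mathcal L_*(\psi+\chi q_\zeta)=f+g$. It satisfies*
$$
\|\psi\|+|\zeta|\le C_*\|f\|+C_\eta\sup|g| ,
$$
*where $C_*$ is independent of $\eta$. Local Hölder norms of $\psi$ are bounded in terms of the right side.*

*Proof.* In degree $\ell$ the two components of $\mathcal L_*$ are $-\partial_t^2+\ell(\ell+2)-2$ and $-\partial_t^2+\ell(\ell+2)-2\sigma$. On the sum of the degrees $\ell\ge1$, the operator $\mathcal L_*$ therefore has a Green kernel which decays like $e^{-|t-t'|}$ and has the usual local singularity. This gives the nonradial part of $\psi$.

In degree zero we have two harmonic oscillators. Integration from $t=-\infty$ gives the only solution which decays there. As $t\to+\infty$ it equals $q_\zeta+O(e^{-t/2})$ for a unique $\zeta$. ∎

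Let $\mathcal U$ be a small invariant neighborhood of $z_*$, of diameter $\epsilon_1$. For $z$ and $z+\zeta$ in $\mathcal U$, set
$$
Z=(1-\chi)\,w_z+\chi\,w_{z+\zeta}+\psi . \tag{5.2}
$$
Put $N(w)=\nabla F(w)-a_0-D^2F(a_0)(w-a_0)$. The equation $(-\partial_t^2-\Delta_\theta+1)Z-\nabla F(Z)=g$ is equivalent to
$$
\mathcal L_*(\psi+\chi q_\zeta)=\mathcal R+g, \tag{5.3}
$$
where
$$
\mathcal R=N(Z)-(1-\chi)N(w_z)-\chi N(w_{z+\zeta})-[\mathcal L_*,\chi]\,(w_{z+\zeta}-w_z-q_\zeta).
$$
Since $N$ vanishes to second order at $a_0$, we have $\|\mathcal R\|\le C\epsilon_1(\|\psi\|+|\zeta|)$ when $\|\psi\|\le\epsilon_1$.

We now fix $\mathcal U$ so small that three conditions hold.

- We have $CC_*\epsilon_1\le\frac12$.
- Every $w_z$ with $z\in\mathcal U$ takes values in the disc concentric with $\mathcal A_0$ and of half its radius. If $a=a_0$, we let $\mathcal A_0$ be any small disc about $a_0$.
- No nonzero solution of the linearization of (1.3) along such a $w_z$ is $O(e^{-|t|/2})$, together with its derivative, at either end.

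The last condition holds for small $\epsilon_1$ because the oscillator energy of such a solution has logarithmic derivative $O(\epsilon_1)$.

Take $z_0$ and $\Phi$ from Proposition 4.1, and write $z(\tau)$ for the flow of a point $z$. Choose $\tau_0>0$ so that the segment $\{z_0(\tau):|\tau|\le\tau_0\}$ lies in the domain of $\Phi$, and $d\Phi(0,a)>0$ along it. If $a\ne a_0$, we require also that $y$ have opposite nonzero values at its endpoints, and we let $3y_1$ be the smaller of their absolute values. From now on $z$ lies in a small neighborhood of this segment.

### Matching

Suppose that $\|\psi\|+|\zeta|\le\eta^2$. The rescaled boundary values of $Z^\sharp$ on $\partial B_j$ satisfy
$$
\eta Z^\sharp(x_j+\eta\theta)=\eta\,w_z^\sharp(x_j)+O(\eta^2).
$$
Write them as $\bar Z_j+h_j$, where $\bar Z_j$ is constant and $h_j$ has mean zero. Then $|h_j|\le M\eta^2$, with $M$ independent of $\eta$.

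We apply §III with this $M$ and with $\mathcal A=\bigcup_j|x_j|^{-1}\mathcal A_0$. Put $\lambda_3=\lambda$, and $\lambda_j=\lambda^2$ for $j\ge4$. Given $A_j\in\eta|x_j|^{-1}\mathcal A_0$, Proposition 3.4 and Lemma 3.7 provide $I_j=I(A_j,h_j,\lambda_j)$, together with $e_j$, $I_j^0$ and $P_j$. We transfer the functions to $B_j$ by the inverse rescaling, and extend $P_j$ by zero.

Let $g$ be the cylindrical form of the measure $-\sum_j(\partial_\nu P_j)\,dS|_{\partial B_j}$, where $\nu$ is the outer normal. By Lemma 3.7, $\sup|g|\le C_\eta\lambda$.

Call $(\psi,\zeta,A_3,\dots,A_k)$ a *matched configuration* for $(z,\lambda)$ if it satisfies (5.3) with this $g$, and
$$
A_j=\bar Z_j-e_j,\qquad j=3,\dots,k. \tag{5.4}
$$
In that case $Z^\sharp$ is a small solution in $B_j$ with the same boundary values as $I_j^0$, so the two coincide. Consequently
$$
W=Z^\sharp+\sum_jP_j \tag{5.5}
$$
equals $I_j$ in $B_j$ and $Z^\sharp$ elsewhere. The measure $g$ cancels the jump in the normal derivative of $\sum P_j$. Hence $W$ is a smooth positive solution of (1.1) away from $0,x_3,\dots,x_k$. By (5.2), its ends at $0$ and $\infty$ are asymptotic to $w_z$ and $w_{z+\zeta}$. We also have
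$$
\|\psi\|+|\zeta|\le C_\eta\lambda,\qquad A_3/\eta=w_z(0)+O(\eta). \tag{5.6}
$$

Fix $\eta$ so small that all of the above applies, that the points $z+\zeta$ lie in $\mathcal U$ and in the domain of $\Phi$, and that the right side of (5.4) always lies in $\eta|x_j|^{-1}\mathcal A_0$. If $a\neq a_0$, we require also that Lemma 3.8 hold, and that the term $O(\eta)$ in (5.6) change $y$ by less than $y_1$.

**Lemma 5.7.** *For matched configurations, $\zeta=-4\sqrt2\,\eta\lambda\,(0,a)+o(\lambda)$ as $\lambda\to0$, uniformly in $z$.*

*Proof.* Take a sequence with $\lambda\to0$ and $z\to z'$. By (5.6) and Lemmas 3.7 and 5.1, we may pass to a subsequence along which $\zeta/\lambda\to\zeta'$, the functions $\psi/\lambda$ converge locally uniformly, and $P_3/\lambda$ converges weakly in $L^{3/2}$. For $j\ge4$ we have $P_j/\lambda\to0$. Thus $(|x|W-w_z)/\lambda$ converges weakly to some function $\phi$.

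The matrices $\mathcal V$ of Lemma 3.7 for the end $x_3$ converge in $L^3$ to the Hessian of $F$ along the limiting solution, by dominated convergence. We may therefore pass to the limit in the equation:
$$
\big(-\partial_t^2-\Delta_\theta+1-D^2F(w_{z'})\big)\phi=4\sqrt2\,\eta\,|\mathbb S^3|\,a\,\delta_{x_3}.
$$
The factor $\eta$ comes from the rescaling of $B_3$.

The spherical mean $\bar\phi$ solves the linearization of (1.3) for $t\ne0$, and its Cauchy data jump by $-4\sqrt2\,\eta\,(0,a)$ at $t=0$. As $t\to-\infty$ it is $O(e^{t/2})$. As $t\to+\infty$ it differs by $O(e^{-t/2})$ from the solution with Cauchy data $\zeta'$. The equation gives the same bounds for derivatives.

By the choice of $\mathcal U$, $\bar\phi$ vanishes for $t<0$ and equals that solution for $t>0$. Hence $\zeta'=-4\sqrt2\,\eta\,(0,a)$. ∎

### Proof of Theorem 1.5

By Lemma 5.7 and the choice of $\tau_0$, there are $c_1,c_2,\lambda^+>0$ such that every matched configuration with $\lambda\le\lambda^+$ satisfies
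$$
c_1\lambda\le\Phi(z)-\Phi(z+\zeta)\le c_2\lambda . \tag{5.8}
$$
Decrease $\lambda^+$ so that the results of §III apply, and so that the contribution of $g$ in Lemma 5.1 is at most $\eta^2/2$.

By Proposition 4.1(iii), choose a nonsynchronized periodic point $z_n$ with $0<\Phi(z_n)<c_1\lambda^+$. We take it so close to $z_0$ that $z_n(\tau)$, $|\tau|\le\tau_0$, stays in the chosen neighborhood of the segment. If $a\ne a_0$, we also arrange that $y$ has opposite signs at $z_n(\pm\tau_0)$, with $|y|\ge2y_1$. Choose $0<\lambda^-<\Phi(z_n)/c_2$, and from now on let $z=z_n(\tau)$.

Since $\Phi$ is constant along orbits, (5.8) gives, for matched configurations,
$$
\Phi(z+\zeta)>0\ \text{ if }\lambda=\lambda^-,\qquad \Phi(z+\zeta)<0\ \text{ if }\lambda=\lambda^+ . \tag{5.9}
$$
If $a\ne a_0$, then (5.6) and Lemma 3.8(ii) give a fixed sign $\varsigma=\pm1$ such that
$$
\varsigma\,\Theta(A_3,\lambda)>0\ \text{ if }\tau=-\tau_0,\qquad \varsigma\,\Theta(A_3,\lambda)<0\ \text{ if }\tau=\tau_0 . \tag{5.10}
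$$

Consider the convex set of all $(\psi,\zeta,A_3,\dots,A_k,\lambda,\tau)$ with
$$
\|\psi\|+|\zeta|\le\eta^2,\qquad A_j\in\eta|x_j|^{-1}\mathcal A_0,\qquad \lambda\in[\lambda^-,\lambda^+],\qquad |\tau|\le\tau_0 .
$$
Give $\psi$ the topology of locally uniform convergence, in which this set is closed. Define a map as follows.

- The new $(\psi,\zeta)$ is the solution given by Lemma 5.1 with right side $\mathcal R+g$.
- The new $A_j$ is $\bar Z_j-e_j$.
- The new $\lambda$ is the point of $[\lambda^-,\lambda^+]$ nearest to $\lambda+\Phi(z+\zeta)$.
- The new $\tau$ is the point of $[-\tau_0,\tau_0]$ nearest to $\tau+\varsigma\,\Theta(A_3,\lambda)$. If $a=a_0$, it is simply $0$.

Our choices ensure that the set is mapped into itself. The map is continuous, by the continuity statements of §III and dominated convergence. Its image is precompact, by the Hölder bounds in Lemma 5.1. The Schauder–Tychonoff theorem gives a fixed point.

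A fixed point is a matched configuration. By (5.9), $\lambda$ is not an endpoint of its interval, so $\Phi(z+\zeta)=0$. If $a\ne a_0$, then (5.10) shows in the same way that $\Theta(A_3,\lambda)=0$.

The solution (5.5) now has all the required ends. At $0$ its profile is $w_z$, which is nonsynchronized and periodic. At $\infty$ its profile is $w_{z+\zeta}$, which is quasiperiodic by Proposition 4.1(i). The thin ends with direction $a_0$ are synchronized periodic. If $a=a_1$ or $a_2$, the end at $x_3$ is semi-Delaunay by Lemma 3.8(i) and (3.6), and the decaying component is the one in which $a$ vanishes.

Undoing the Möbius transformation gives a solution on $\mathbb S^4\setminus\{p_1,\dots,p_k\}$, which is in particular regular at infinity. ∎

## VI. Singularities Along a Curve

As in the scalar case [P], [MP1], the model is a radial solution in the three dimensional normal spaces to $\Sigma$. A function $f(s)/r$, with $s=\log(r_0/r)$, solves the system in $\mathbb R^3$ exactly when
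$$
f''+f'+\nabla F(f)=0 . \tag{6.1}
$$
Let $c_0=\sqrt{(\mu_2-\beta)/(\mu_1-\beta)}$ be the synchronized ratio. Let $f$ solve (6.1) with $f(0)=\epsilon(2c_0,1)$ and $f'(0)=0$.

**Lemma 6.2.** *If $\epsilon$ is small, then for all $s\ge0$,*
$$
f_1\asymp f_2\asymp(s+\epsilon^{-2})^{-1/2},\qquad |f'|\le|f|,\qquad f_1-c_0f_2\ge\epsilon c_0\,e^{-s/4}.
$$

*Proof.* Put $q_i=\mu_if_i^2+\beta f_{3-i}^2$ and $\rho_i=-f_i'/f_i$. Then
$$\rho_i'=\rho_i^2-\rho_i+q_i,\qquad \rho_i(0)=0 .$$
While $q_i<1/4$, the function $\rho_i$ stays in $[0,1/2]$. So the $f_i$ are positive and decreasing, and $q_i\le C\epsilon^2$ for all $s$.

The functions $h_i=f_i+f_i'=(1-\rho_i)f_i$ satisfy $h_i'=-q_if_i$. Thus $(h_1+h_2)'\asymp-(h_1+h_2)^3$, which gives $|f|\asymp(s+\epsilon^{-2})^{-1/2}$. Since $\rho_i'\le-\rho_i/2+q_i$, we also get $\rho_i\le C(s+\epsilon^{-2})^{-1}$.

The cubic $\partial_1F-c_0\partial_2F$ is divisible by $f_1-c_0f_2$. Hence $d=f_1-c_0f_2$ solves $d''+d'+qd=0$ with $|q|\le C\epsilon^2$. The same Riccati equation gives $|d'/d|\le1/4$, which proves the last inequality.

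Finally, $q_1-q_2=(\mu_1-\beta)(f_1^2-c_0^2f_2^2)>0$, and so
$$
\Big(\log\frac{h_1}{h_2}\Big)'=\frac{q_2}{1-\rho_2}-\frac{q_1}{1-\rho_1}\le C(s+\epsilon^{-2})^{-2}.
$$
Thus $c_0\le f_1/f_2\le C$. ∎

*Proof of Theorem 1.6.* Choose $r_0<1$ so that $r$ is smooth where $0<r<2r_0$. There $\Delta r=2/r+O(1)$. Let $W_0=\chi(r)f(s)/r$, where $0\le\chi\le1$ equals $1$ for $r\le r_0/2$ and vanishes for $r\ge r_0$. By Lemma 6.2,
$$
|W_0|\le C\epsilon/r,\qquad |\Delta W_0+\nabla F(W_0)|\le C\epsilon/r^2,
$$
and both functions vanish for $r\ge r_0$.

Define the weights
$$
m=\min\{r^{-1/2},r^{-2}\},\qquad n=\min\{r^{-5/2},r^{-6}\}.
$$
The Newtonian potential of $n$ is at most $Cm$. At infinity this holds because $n$ is integrable and decays like $|x|^{-6}$. Near $\Sigma$, integration along the curve reduces it to the identity
$$\int_{\mathbb R^3}|x-x'|^{-1}|x'|^{-5/2}\,dx'=C|x|^{-1/2}.$$

Let the subscript $+$ denote the componentwise positive part. On the set $|\phi|\le K\epsilon m$, consider the map
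$$
\phi\mapsto(-\Delta)^{-1}\big[\Delta W_0+\nabla F((W_0+\phi)_+)\big],
$$
where the bracket is evaluated pointwise off $\Sigma$. On this set $(|W_0|^2+|\phi|^2)\,m\le C(K)\epsilon^2n$. So, for $K$ large and $\epsilon$ small, the map preserves the set and is a contraction for the norm $\sup|\phi|/m$.

Let $\phi$ be the fixed point and put $W=W_0+\phi$. Near $\Sigma$ both components of $W$ are comparable to $r^{-1}(\log1/r)^{-1/2}$, since $\phi=O(r^{-1/2})$. They are superharmonic off $\Sigma$ and tend to zero at infinity, so they are positive. Thus $W$ solves (1.1). It is $O(|x|^{-2})$ at infinity, so its Kelvin transform is bounded and extends smoothly and positively.

Near $\Sigma$, Lemma 6.2 gives
$$U-c_0V\ge c\,r^{-3/4}-Cr^{-1/2}>0 .$$
A constant ratio would have to equal $c_0$, so $U/V$ is not constant. The two metrics are complete because $\int_0 r^{-1}(\log1/r)^{-1/2}\,dr$ diverges. ∎

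## VII. Concluding Remarks

Theorem 1.5 produces one quasiperiodic end and at most one semi-Delaunay end, and both restrictions reflect the method. Our quasiperiodic profiles lie near the constant solution, and the construction has only two ends of that size. Each semi-Delaunay end requires the equation $\Theta=0$ at its point of attachment, and we have used the phase of the periodic profile to solve one such equation. If that equation is dropped, further ends with direction $a_1$ or $a_2$ can be attached at arbitrary points, by the same proof. They satisfy (3.6), but their models need not extend to semi-Delaunay profiles.

We do not know whether every assignment of the four kinds of end to a finite set can be realized. The simplest case of interest is that of three quasiperiodic ends.
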